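\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,mathptmx}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\coker}{coker}
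\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{A short proof of Langer's theorem on contact log varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Langer's description of elementary log contractions of projective contact snc pairs. It uses only ordinary rational curves and needs no induction over the strata of the boundary. The same argument classifies contact snc pairs with $b_2=1$ and non-empty boundary.
\end{abstract}

\noindent\textbf{\textit{Keywords:}} contact structure; simple normal crossing divisor; log contraction; projective bundle

\section*{Introduction}

Let $(X,D)$ be a projective snc pair, so that $X$ is a smooth projective variety and $D$ is a reduced divisor with simple normal crossings. Suppose that $\dim X=2r+1$ with $r\ge 1$. The pair is \emph{contact} if there are a line bundle $\cL$ and a form $\theta\in H^0(X,\Omega^1_X(\log D)\otimes\cL)$ for which the section $\theta\wedge(d\theta)^{r}$ of $\omega_X(D)\otimes\cL^{r+1}$ vanishes nowhere. In particular,
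\begin{equation}\label{canonical}
\cO_X(-K_X-D)\simeq\cL^{r+1}.
\end{equation}

When $D=0$, the work of S.~Kebekus, T.~Peternell, A.~Sommese and J.~Wi\'sniewski \cite{KPSW} and of J.-P.~Demailly \cite{Dem} shows that $X$ is either Fano with $b_2=1$ or of the form $\PP(T_Y)$. A.~Langer discovered that a boundary allows further projective bundles, and he proved the following theorem \cite[Theorem 0.1]{Lan}.

\begin{Theorem}\label{main}
Let $(X,D)$ be a projective snc pair of dimension $2r+1$ with a contact form. Then $K_X+D$ is not nef, and $(X,D)$ has an elementary log contraction. Let $\varphi:X\to Y$ be any such contraction, and assume that it does not map $X\setminus\Supp D$ isomorphically onto its image. Then either $(X,D)$ is log Fano and $b_2(X)=1$, or $Y$ is smooth and carries an snc divisor $B$ for which one of the following holds.
\begin{enumerate}
\item We have $\dim Y=r+1$, $X\simeq\PP(T_Y(-\log B))$ over $Y$, and $D=\varphi^{-1}(B)$.
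\item We have $\dim Y=r+1-s$ with $1\le s\le r$, and $X\simeq\PP(\cE)$ over $Y$ for an extension
$$0\to\bigoplus_{i=1}^s\cM_i\to\cE\to\cC\to0.$$
Here the $\cM_i$ are line bundles, and $\cC$ is the extension of $T_Y(-\log B)$ by $\cO_Y^{\oplus s}$ with class $-\bigoplus_i c_1^{\log}(\cM_i)$. The boundary is $D=\varphi^{-1}(B)+\sum_{i=1}^s\PP(\cE/\cM_i)$.
\end{enumerate}
\end{Theorem}

(The first assertion is misprinted in \cite[Theorem 0.1]{Lan} with $-(K_X+D)$ in place of $K_X+D$; compare \cite[Corollary 4.12]{Lan}.)

The purpose of this paper is to give a simpler proof. As in \cite{Lan}, the first assertion is immediate from a theorem of F.~Touzet, and the work lies in describing $\varphi$. For this we use the self-duality $\cT_D^*\simeq\cT_D\otimes\cL^{-1}$ of the logarithmic Atiyah bundle $\cT_D$ of $\cL$. Two observations shorten the argument.

First, the self-duality controls the \emph{ordinary} tangent bundle along every contracted rational curve $\ell$ of $\cL$-degree one, even when $\ell$ lies in $D$. Namely, $T_X$ has at most $-K_X\cdot\ell-1$ positive summands along $\ell$ (Proposition \ref{rank}). Since this holds everywhere on $X$, we can show that $\varphi$ is a projective bundle before knowing how $D$ meets the fibers.

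Second, on a projective bundle the residue sequence gives $R^1\varphi_*\cT_D^*=0$. On the other side of the duality, this vanishing says that differentiating the equations of the horizontal components of $D$ is a surjective map. This forces the equations to be linear, and linearly independent on every fiber. It also produces the extension in the theorem (Proposition \ref{boundary}).

As a by-product we settle a case postponed in \cite{Lan}. If $b_2(X)=1$ and $D\ne0$, then $X\simeq\PP^{2r+1}$ and $D$ consists of $r+1$ hyperplanes (Proposition \ref{Fano}).

\subsection*{Relation to other work}

The outline of our proof is that of \cite[Section 2]{KPSW}, where $D=0$. One bounds the locus of lines through a point, finds the general fiber by Wahl's theorem, obtains equidimensionality from limits of lines, applies T.~Fujita's lemma, and pushes forward the self-duality. The self-duality itself is the classical symplectification (see \cite{LeB}). J.~Liu \cite{Liu} has adapted this outline to K\"ahler manifolds without boundary.

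The only earlier proof of Theorem \ref{main} that we know is the one in \cite{Lan}. It follows the same outline, but with curves meeting the boundary in at most one point. For this it develops logarithmic versions of bend-and-break, of the Ionescu--Wi\'sniewski inequality and of Wahl's theorem. Fibers inside $D$ are treated by induction over the strata, using contact structures on Lie algebroids, classification theorems for Fano and log Fano manifolds of large pseudoindex, and Castelnuovo's criterion. None of these tools is needed here, and every theorem that we quote is also an input to \cite{Lan}.

We do keep three ideas from \cite{Lan}. The behavior of positive summands under a quotient by a trivial bundle is recorded in \cite[Corollary 4.18]{Lan}. Two logarithmic tangent bundles are compared along a line in the proof of \cite[Proposition 5.8]{Lan}. The logarithmic self-duality is pushed forward in the proof of \cite[Theorem 5.14]{Lan}, after the boundary has been determined by other means.

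\medskip

Section 1 lists the quoted results and proves the self-duality. Section 2 contains the estimates for lines, and Section 3 deduces Theorem \ref{main}. Section 4, which is not needed for that proof, treats the case $b_2=1$ and semi-contact pairs.

\subsection*{Notation}

The ground field is algebraically closed of characteristic $0$. Results quoted over $\mathbb C$ apply by the Lefschetz principle. We write $n=\dim X$, $U=X\setminus\Supp D$ and $D=\sum D_i$ with $D_i$ irreducible. The bundle $\PP(\cE)$ parametrizes rank one quotients of $\cE$.

An \emph{elementary log contraction} $\varphi:X\to Y$ is the contraction of a $(K_X+D)$-negative extremal ray. Thus $Y$ is normal and projective, the fibers are connected, $-(K_X+D)$ is $\varphi$-ample, and all contracted curves are numerically proportional.

If a line bundle $\cM$ on an snc pair $(Y,B)$ has transition functions $g_{\alpha\beta}$, then $c_1^{\log}(\cM)$ is the class of $\{d\log g_{\alpha\beta}\}$ in $H^1(Y,\Omega^1_Y(\log B))=\Ext^1(T_Y(-\log B),\cO_Y)$. Opposite extension classes have isomorphic middle terms, so sign conventions do not affect Theorem \ref{main}.

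\section{Preliminaries}

In this section we state the general theorems that we use, and we express the contact condition in terms of Atiyah bundles.

\subsection{Quoted results}

\begin{Theorem}[{\cite[Theorem 5]{Tou}}]\label{Touzet}
Let $(X,D)$ be a projective snc pair and $\cL$ a line bundle whose dual is pseudoeffective. Then every $\theta\in H^0(X,\Omega_X^1(\log D)\otimes\cL)$ satisfies $\theta\wedge d\theta=0$.
\end{Theorem}

\begin{Theorem}[{\cite[Theorem 1]{Wah}}]\label{Wahl}
Let $\cL$ be an ample line bundle on a smooth projective variety $F$. If $\Hom(\cL,T_F)\ne0$, then $(F,\cL)$ is isomorphic to $(\PP^m,\cO(1))$ or to $(\PP^1,\cO(2))$.
\end{Theorem}

\begin{Theorem}[{\cite[Lemma 2.12]{Fuj}}]\label{Fujita}
Let $\varphi:X\to Y$ be an equidimensional morphism from a smooth projective variety onto a normal projective variety, and let $\cL$ be a $\varphi$-ample line bundle. Assume that $(F,\cL|_F)\simeq(\PP^d,\cO(1))$ for a general fiber $F$. Then $Y$ is smooth, $\cE=\varphi_*\cL$ is locally free, and $(X,\cL)\simeq(\PP(\cE),\cO(1))$ over $Y$.
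\end{Theorem}

In \cite{Fuj} the bundle $\cL$ is ample, which one arranges by twisting with a line bundle from $Y$. We also need three basic facts on rational curves (see \cite[II.5.8 and II.1.2]{Kol} and \cite[Proposition 3.2]{Deb}).

\begin{Theorem}\label{Mori}
Let $X$ be a smooth projective variety.
\begin{enumerate}
\item Let $C\subset X$ be an irreducible curve with $K_X\cdot C<0$, and let $H$ be a nef divisor with $H\cdot C=0$. Then every point of $C$ lies on a rational curve $C'$ with $H\cdot C'=0$.
\item For every $f:\PP^1\to X$ we have $\dim_{[f]}\Hom(\PP^1,X)\ge\dim X-\deg f^*K_X$.
\item Let $f:\PP^1\to X$ be non-constant. Assume that the space of morphisms agreeing with $f$ at $0$ and $\infty$ has dimension at least $2$ at $[f]$. Then $f_*[\PP^1]$ is numerically equivalent to a reducible or non-reduced effective cycle of rational curves passing through $f(0)$.
\end{enumerate}
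\end{Theorem}

\subsection{Atiyah bundles of a contact pair}

Let $(X,D)$ be contact with an $\cL$-valued contact form $\theta$. Consider the $\GG_m$-bundle
$$p:\tilde X=\Spec_X\bigoplus_{m\in\mathbb Z}\cL^m\to X,$$
on which sections of $\cL^m$ become functions of weight $m$. Let $\cT$ be the sheaf on $X$ of $\GG_m$-invariant vector fields on $\tilde X$, and let $\cT_D\subset\cT$ consist of the fields tangent to $p^{-1}(D)$. Both are vector bundles of rank $2r+2$. Sections of $\cT_D^*$ are invariant $1$-forms on $\tilde X$ with logarithmic poles along $p^{-1}(D)$. We have the standard exact sequences
\begin{gather}
0\to\cO_X\to\cT\to T_X\to0,\label{Atiyah}\\
0\to\cT_D\to\cT\to\bigoplus_i\cO_{D_i}(D_i)\to0,\label{normal}\\
0\to\cT^*\to\cT_D^*\to\bigoplus_i\cO_{D_i}\to0.\label{residue}
\end{gather}
The kernel in (\ref{Atiyah}) is spanned by the Euler field. The surjection in (\ref{normal}) applies a vector field to the equations of the divisors $p^{-1}(D_i)$. The surjection in (\ref{residue}) takes residues.

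\begin{Lemma}\label{duality}
We have $\cT_D^*\simeq\cT_D\otimes\cL^{-1}$.
\end{Lemma}

\begin{proof}
View $\theta$ as a logarithmic $1$-form $\tilde\theta$ of weight $1$ on $\tilde X$. Then $d\tilde\theta$ defines a pairing $\cT_D\otimes\cT_D\to\cL$. Locally $\tilde\theta=t\theta_0$, where $t$ generates $\cL$ and $\theta_0$ is a logarithmic form on $X$. The logarithmic form of top degree
$$(d\tilde\theta)^{r+1}=(r+1)\,t^r\,dt\wedge\theta_0\wedge(d\theta_0)^r$$
vanishes nowhere, so the pairing is perfect.
\end{proof}

\section{Lines on contact snc pairs}\label{lines}

In this section $(X,D)$ is contact and $\varphi:X\to Y$ is an elementary log contraction with $\dim Y>0$. We assume that $\varphi|_U$ is not an isomorphism onto its image. Since $Y$ is normal and the fibers are connected, Zariski's main theorem shows that some contracted curve meets $U$.

By (\ref{canonical}) the bundle $\cL$ is $\varphi$-ample. A \emph{line} is a rational curve $\ell$ contracted by $\varphi$ with $\cL\cdot\ell=1$. It may be singular, and it may lie in $D$. All lines are numerically equivalent.

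Lines have degree $1$ for an ample bundle of the form $\cL\otimes\varphi^*A$. So they cannot degenerate to reducible or non-reduced cycles, and a limit of lines is a line. Hence
$$\Lambda=\{(x,x')\in X\times X:\ \hbox{some line contains $x$ and $x'$}\}$$
is closed. Its fiber $\Lambda_x$ under the first projection is the union of the lines through $x$.

\subsection{Existence of lines}

The next lemma is the usual argument of Ionescu and Wi\'sniewski (cf.\ \cite[IV.2.6]{Kol}).

\begin{Lemma}\label{existence}
There is a line $\ell$ meeting $U$, and $\dim\Lambda\ge n-K_X\cdot\ell-1$.
\end{Lemma}

\begin{proof}
A contracted curve $C$ meeting $U$ has $K_X\cdot C\le(K_X+D)\cdot C<0$. Fix $x\in C\cap U$. Theorem \ref{Mori}(1), applied to the pull-back of an ample divisor on $Y$, gives a contracted rational curve $\ell$ through $x$. Choose one of least $\cL$-degree, and let $f:\PP^1\to X$ be its normalization, with $f(0)=x$.

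Let $V$ be a component of $\Hom(\PP^1,X)$ through $[f]$ of dimension at least $n-K_X\cdot\ell$. Define $e:V\to X\times X$ by $e([g])=(g(0),g(\infty))$. By minimality and Theorem \ref{Mori}(3), the fiber of $e$ has dimension at most $1$ at $[f]$. Therefore
$$\dim e(V)\ge n-K_X\cdot\ell-1.$$
All curves in $V$ are contracted, so $e(V)$ lies in $X\times_YX$. This has dimension at most $2n-1$, because $\dim Y>0$. Thus
$$(r+1)\,\cL\cdot\ell=-(K_X+D)\cdot\ell\le-K_X\cdot\ell\le n=2r+1.$$
So $\cL\cdot\ell=1$, and consequently $e(V)\subset\Lambda$.
\end{proof}

For a line $\ell$ we set
\begin{equation}\label{numbers}
a_i=D_i\cdot\ell,\qquad a=\sum_i a_i,\qquad d=-K_X\cdot\ell-1=r+a.
\end{equation}
These numbers do not depend on $\ell$. As some line meets $U$, we have $a_i\ge0$ for all $i$.

\subsection{Lines through a point}

For a vector bundle $\cV$ on $\PP^1$, let $\cV^+$ be the image of $H^0(\cV(-1))\otimes\cO(1)\to\cV$. It is the sum of the summands of $\cV$ of positive degree. Since $H^1(\cO(-1))=0$, we have:
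\begin{equation}\label{lift}
\hbox{a surjection $\cV_1\to\cV_2$ with kernel $\cO^{\oplus m}$ maps $\cV_1^+$ onto $\cV_2^+$.}
\end{equation}

\begin{Proposition}\label{rank}
If $f:\PP^1\to X$ is the normalization of any line, then $\rk(f^*T_X)^+\le d$.
\end{Proposition}

\begin{proof}
We pass from $\cT_D$ to $\cT$ and then to $T_X$. By Lemma \ref{duality} the splitting type of $f^*\cT_D$ is invariant under $m\mapsto1-m$. So exactly half of the summands are positive:
$$\rk(f^*\cT_D)^+=r+1.$$

The sheaf $\cO_{D_i}(D_i)$ has the locally free resolution $\cO_X\to\cO_X(D_i)$. Let $\sigma_i:\cO\to\cO(a_i)$ be its pull-back by $f$. Pulling back (\ref{normal}) gives the exact sequence
$$0\to\bigoplus_i\ker\sigma_i\to f^*\cT_D\to f^*\cT\to\bigoplus_i\coker\sigma_i\to0.$$
If the line is not contained in $D_i$, then $\ker\sigma_i=0$ and $\coker\sigma_i$ is torsion of length $a_i$. If it is contained in $D_i$, then $\ker\sigma_i=\cO$ and $\coker\sigma_i=\cO(a_i)$. In both cases $h^0((\coker\sigma_i)(-1))=a_i$, because $a_i\ge0$.

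Let $\cK\subset f^*\cT$ be the image of $f^*\cT_D$. By (\ref{lift}) we have $\rk\cK^+\le r+1$. The space $H^0(f^*\cT(-1))$ is spanned by $H^0(\cK(-1))$ and at most $a$ further sections. Hence
$$\rk(f^*\cT)^+\le r+1+a=d+1.$$

Finally, as $f^*\cL\simeq\cO(1)$, the map $f$ lifts to an equivariant map ${\mathbb A}^2\setminus\{0\}\to\tilde X$. On invariant vector fields its differential is a map $\cO(1)^{\oplus2}\to f^*\cT$ that sends the Euler field to the Euler field. So the kernel $\cO$ of $f^*\cT\to f^*T_X$ lies in $(f^*\cT)^+$. By (\ref{lift}) we get $(f^*T_X)^+=(f^*\cT)^+/\cO$, which has rank at most $d$.
\end{proof}

\begin{Corollary}\label{locus}
For every $x\in X$ the set $\Lambda_x$ is non-empty and $\dim\Lambda_x\le d$.
\end{Corollary}

\begin{proof}
Let $M$ be the scheme of parametrized lines $f:\PP^1\to X$ with $f(0)=x$. It is of finite type, and the image of $M\to X$, $[f]\mapsto f(\infty)$, contains $\Lambda_x\setminus\{x\}$. The differential of this map at $[f]$ evaluates at $\infty$ the sections of $f^*T_X$ that vanish at $0$. So its rank is $\rk(f^*T_X)^+\le d$. Generic smoothness on the components of $M_{\rm red}$ gives $\dim\Lambda_x\le d$.

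By Lemma \ref{existence} we have $\dim\Lambda\ge n+d$. Hence the proper map $\Lambda\to X$ is surjective.
\end{proof}

\section{Log contractions of contact snc pairs}

We first show that $\varphi$ is a projective bundle. Then we determine the vector bundle and the boundary together.

\subsection{The projective bundle structure}

\begin{Proposition}\label{bundle}
Under the assumptions of Section \ref{lines}, $Y$ is smooth and $(X,\cL)\simeq(\PP(\cE),\cO(1))$ over $Y$ for a vector bundle $\cE$ of rank $d+1$.
\end{Proposition}

\begin{proof}
We check the two hypotheses of Theorem \ref{Fujita}.

\medskip

\emph{Step 1. The general fiber.} A general fiber $F$ is smooth, has trivial normal bundle and meets $U$. It contains a line by Corollary \ref{locus}, so $\dim F>0$.

A non-zero cotangent vector of $Y$ at $\varphi(F)$ pulls back to a non-zero section of $\cT_D^*|_F$. By Lemma \ref{duality} this is a non-zero map $\cL|_F\to\cT_D|_F$. Its composition with $\cT_D|_F\to\cT|_F$ is non-zero, since $\cT_D=\cT$ on $U$. By (\ref{Atiyah}) the bundle $\cT|_F$ has a filtration with quotients $\cO_F$, $T_F$ and $\cO_F^{\oplus\dim Y}$. As $\cL|_F$ is ample, $\Hom(\cL|_F,\cO_F)=0$. Therefore $\Hom(\cL|_F,T_F)\ne0$.

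Since $F$ contains a line, Theorem \ref{Wahl} gives $(F,\cL|_F)\simeq(\PP^m,\cO(1))$. By adjunction $m+1=-K_X\cdot\ell$, so $m=d$.

\medskip

\emph{Step 2. Equidimensionality.} Suppose that some fiber $F$ has dimension greater than $d$, and fix $x\in F$. Choose general very ample divisors $H_1,\dots,H_d$ on $X$. Their intersection $Z$ is irreducible of dimension $\dim Y$ and meets every fiber. So there is a dense open set $Y^\circ\subset Y$ over which $Z$ is finite and $\varphi$ is smooth with fibers $(\PP^d,\cO(1))$.

Let $H_{d+1}$ be one more general very ample divisor. Then every component of $Z\cap H_{d+1}$ meets $\varphi^{-1}(Y^\circ)$. Since $\dim F>d$, some component $S$ meets $F$. Since $\dim\Lambda_x\le d$, we have $S\cap\Lambda_x=\emptyset$.

The image $\varphi(S)$ has codimension $1$ in $Y$. Hence the closure $E$ of $\varphi^{-1}(\varphi(S)\cap Y^\circ)$ is a divisor on $X$ that contains $S$ and misses a general fiber. As $\varphi$ is elementary, $E$ has degree $0$ on every contracted curve. So $E$ contains every contracted curve that it meets. The fiber $F$ is connected and meets $E$, so $F\subset E$. In particular, $x\in E$.

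On the other hand, $\varphi^{-1}(\varphi(S)\cap Y^\circ)$ is a union of projective spaces meeting $S$, so each of its points lies on a line meeting $S$. As $\Lambda$ is closed and $S$ is proper, the same holds for each point of $E$. For the point $x$ this contradicts $S\cap\Lambda_x=\emptyset$.
\end{proof}

\subsection{The vector bundle and the boundary}

In the next proposition $Y$ is allowed to be a point.

\begin{Proposition}\label{boundary}
Let $(X,D)$ have an $\cL$-valued contact form. Assume that $(X,\cL)=(\PP(\cE),\cO(1))$ for a vector bundle $\cE$ of rank $d+1\ge2$ on a smooth projective variety $Y$, with projection $\varphi$. Then $s=r+1-\dim Y$ is non-negative, and there are an snc divisor $B$ on $Y$, line bundles $\cM_1,\dots,\cM_s$ and an exact sequence
$$0\to\bigoplus_{i=1}^s\cM_i\to\cE\to\cC\to0$$
with $\cC$ and $D$ as described in Theorem \ref{main}(2).
\end{Proposition}

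\begin{proof}
Write $\cO_X(D_i)\simeq\cO_X(a_i)\otimes\varphi^*\cM_i^{-1}$, where $a_i\ge0$ and $\cM_i$ is a line bundle on $Y$. The equation of $D_i$ is a map
$$\gamma_i:\cM_i\to\Sym^{a_i}\cE.$$
Restricting (\ref{canonical}) to a fiber gives $d=r+\sum a_i$. Let $s$ denote the number of non-zero $a_i$, and let these be $a_1,\dots,a_s$. We compute $s$ at the end. For $i>s$ the map $\gamma_i$ defines a divisor $B_i$ on $Y$ with $D_i=\varphi^*B_i$. As $\varphi$ is smooth and surjective, $B=\sum_{i>s}B_i$ is snc.

The variety $\tilde X$ is the complement of the zero section in $\Spec_Y\Sym\cE$. Sections of $\cE^*$ act on it as partial derivatives along the fibers, and we get an exact sequence
$$0\to\varphi^*\cE^*(1)\to\cT\to\varphi^*T_Y\to0.$$
For $1\le m\le d$ all direct images $R^j\varphi_*\cO_X(-m)$, $j\ge 0$, vanish. Taking $m=1$, we find
\begin{equation}\label{images}
\varphi_*\cT^*=\Omega^1_Y,\qquad R^1\varphi_*\cT^*=0,\qquad\varphi_*(\cT(-1))=\cE^*.
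\end{equation}
We now push forward the two sides of Lemma \ref{duality}.

\medskip

\emph{Step 1. Direct images of $\cT_D^*$.} Consider the sequence $0\to\cO_X(-D_i)\to\cO_X\to\cO_{D_i}\to0$. Since $0\le a_i\le d$, it shows that $R^1\varphi_*\cO_{D_i}=0$ for all $i$. It also shows that $\varphi_*\cO_{D_i}$ is $\cO_Y$ for $i\le s$ and $\cO_{B_i}$ for $i>s$. So (\ref{residue}) and (\ref{images}) give $R^1\varphi_*\cT_D^*=0$ and an exact sequence
$$0\to\Omega^1_Y\to\varphi_*\cT_D^*\to\cO_Y^{\oplus s}\oplus\bigoplus_{i>s}\cO_{B_i}\to0.$$
Pull-back of forms makes $\Omega_Y^1(\log B)$ a subsheaf of $\varphi_*\cT_D^*$. It contains $\Omega_Y^1$, and its image in the last term is $\bigoplus_{i>s}\cO_{B_i}$. Hence we have an exact sequence
$$0\to\Omega^1_Y(\log B)\to\varphi_*\cT_D^*\to\cO_Y^{\oplus s}\to0.$$
If $\mu$ is a local generator of $\cM_i$, then the invariant form $d\log\gamma_i(\mu)$ on $\tilde X$ lifts the $i$-th basis vector of $\cO_Y^{\oplus s}$. Replacing $\mu$ by $g\mu$ adds $d\log g$ to this lift. So the class of the extension is $\bigoplus_{i\le s}c_1^{\log}(\cM_i)$, and the dual of $\varphi_*\cT_D^*$ is the bundle $\cC$ of the statement.

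\medskip

\emph{Step 2. Direct images of $\cT_D(-1)$.} By Lemma \ref{duality} and Step 1,
$$\varphi_*(\cT_D(-1))\simeq\cC^*\qquad\hbox{and}\qquad R^1\varphi_*(\cT_D(-1))=0.$$
The sheaf $\cO_{D_i}(D_i)(-1)$ is the quotient of $\cO_X(D_i)(-1)$ by $\cO_X(-1)$. So its direct image is $\Sym^{a_i-1}\cE\otimes\cM_i^{-1}$ for $i\le s$ and zero for $i>s$. Twisting (\ref{normal}) by $\cO_X(-1)$ and pushing forward, we obtain the exact sequence
\begin{equation}\label{key}
0\to\cC^*\to\cE^*\stackrel{\delta}{\longrightarrow}\bigoplus_{i=1}^s\Sym^{a_i-1}\cE\otimes\cM_i^{-1}\to0,
\end{equation}
where $\delta$ sends a partial derivative $\partial$ to $(\partial\gamma_1,\dots,\partial\gamma_s)$.

Suppose that some $a_i\ge2$. Then the last term of (\ref{key}) has rank at least $\rk\cE$, while $\rk\cC\ge s\ge1$. This is impossible, so $a_1=\dots=a_s=1$.

Thus for $i\le s$ we have $\gamma_i:\cM_i\to\cE$ and $D_i=\PP(\coker\gamma_i)$, and $\delta$ is the transpose of $(\gamma_1,\dots,\gamma_s)$. The dual of (\ref{key}) is the required sequence. Finally, $d=r+s$ gives $\dim Y=2r+1-d=r+1-s$.
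\end{proof}

\subsection{Proof of Theorem \ref{main}}

If $K_X+D$ were nef, then $\cL^{-1}$ would be pseudoeffective by (\ref{canonical}). Theorem \ref{Touzet} would give $\theta\wedge d\theta=0$, contrary to the contact condition. So $K_X+D$ is not nef, and the cone and contraction theorem \cite[Theorem 3.35]{KM} provides an elementary log contraction.

Let $\varphi:X\to Y$ be as in the statement. If $Y$ is a point, then $\rho(X)=1$ and $-(K_X+D)$ is ample. Then $-K_X$ is ample too, so $H^2(X,\cO_X)=0$ by Kodaira vanishing, and $b_2(X)=\rho(X)=1$.

If $\dim Y>0$, then Propositions \ref{bundle} and \ref{boundary} apply, and $0\le s\le r$. For $s=0$ we get $\cE\simeq\cC=T_Y(-\log B)$ and $D=\varphi^{-1}(B)$, which is case (1). For $s\ge1$ we get case (2). \qed

\section{Complements}

This section records two further consequences of the argument.

\subsection{Contact log Fano varieties with $b_2=1$}

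The following result was obtained for threefolds in \cite[Appendix A]{Lan}. The pair that appears in it is contact by \cite[Example 4.8]{Lan}.

\begin{Proposition}\label{Fano}
Let $(X,D)$ be a contact projective snc pair of dimension $2r+1$ with $b_2(X)=1$ and $D\ne0$. Then $X\simeq\PP^{2r+1}$, and $D$ is a sum of $r+1$ hyperplanes with linearly independent equations.
\end{Proposition}

\begin{proof}
Since $\rho(X)=1$ and $K_X+D$ is not nef, $\cL$, $D$ and $-K_X$ are all ample. The Picard group of the Fano variety $X$ is $\mathbb Z$, so some positive power of $\cL$ has a section $z$ whose zero set is $\Supp D$. The form $d\log z$ on $\tilde X$ is a non-zero section of $\cT_D^*$. By Lemma \ref{duality} it gives a non-zero map $\cL\to\cT_D\subset\cT$.

As $\Hom(\cL,\cO_X)=0$, sequence (\ref{Atiyah}) shows that $\Hom(\cL,T_X)\ne0$. By Theorem \ref{Wahl} we have $(X,\cL)\simeq(\PP^{2r+1},\cO(1))$. Now apply Proposition \ref{boundary} with $Y$ a point.
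\end{proof}

\begin{Remark}
The remaining case $D=0$ is the subject of the LeBrun--Salamon conjecture. Proofs of it have appeared in the recent preprints \cite{OAI}, \cite{HLW} and \cite{Fu}. We do not use them.
\end{Remark}

\subsection{Semi-contact snc pairs}

In \cite[Theorem 5.14]{Lan} the description of $\varphi$ for $\dim Y>0$ is extended to semi-contact pairs. There the $\cL$-valued contact form lives on a Lie algebroid $\LL$ of rank $2r+1$, which is an extension of $T_X(-\log D)$ by $\cO_X^{\oplus q}$ with $q=2r+1-n\ge0$. Our proof covers this case as well.

Formula (\ref{canonical}) still holds. The Lie algebroid $\cW=\LL\times_{T_X(-\log D)}\cT_D$ has rank $2r+2$ and fits into an exact sequence
$$0\to\cO_X^{\oplus q}\to\cW\to\cT_D\to0.$$
The computation in Lemma \ref{duality}, made with the differential of $\LL$, gives $\cW^*\simeq\cW\otimes\cL^{-1}$. Lemma \ref{existence} needs only $n\le2r+1$. The three uses of the self-duality change as follows.
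\begin{enumerate}
\item In Proposition \ref{rank} we have $\rk(f^*\cW)^+=r+1$. By (\ref{lift}) this gives $\rk(f^*\cT_D)^+\le r+1$, which is enough.
\item In Proposition \ref{bundle} a non-zero section of $\cT_D^*|_F\subset\cW^*|_F$ gives a non-zero map $\cL|_F\to\cW|_F$. Its composition with $\cW|_F\to\cT_D|_F$ is non-zero, because $\Hom(\cL|_F,\cO_F)=0$.
\item In Proposition \ref{boundary} we have $R^j\varphi_*(\cT_D(-1))\simeq R^j\varphi_*(\cW(-1))\simeq R^j\varphi_*\cW^*$. By Step 1 of that proof, this sheaf vanishes for $j=1$ and is an extension of $\cO_Y^{\oplus q}$ by $\cC^*$ for $j=0$.
\end{enumerate}
So the same conclusion holds, with $\dim Y=r+1-s-q$ and with $\cC$ replaced by an extension of $\cC$ by $\cO_Y^{\oplus q}$. This is the statement of \cite[Theorem 5.14]{Lan}.

\end{document}
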